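# Discs minimize the higher magnetic Dirichlet eigenvalues in strong fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $k$-th Dirichlet eigenvalue of the Laplacian with a constant magnetic field on a planar domain of given area. On the basis of numerical experiments, Baur conjectured that the disc minimizes it as soon as the flux is at least $k$. We prove that, for every $k$ and all sufficiently large fluxes, the disc is the unique minimizer among simply connected domains, without any regularity assumption. For $k=2$, it is the minimizer among all domains. For $k\ge3$, the topological assumption is necessary: an annulus does better than the disc for every flux at least $k$. The proof expresses the exponentially small distance to the lowest Landau level as a flux of the twisted differential of the eigenfunction.

## 1 Motivation and presentation of the results

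An electron in a plane, subject to a perpendicular magnetic field, has a discrete set of infinitely degenerate energies, the Landau levels. A hard wall lifts this degeneracy. In a strong field, the first states are trapped far from the wall, and their energies exceed the lowest Landau level by exponentially small amounts. The purpose of this work is to determine the shape of the wall which makes these energies smallest.

Section 1.1 introduces the problem and Section 1.2 reviews the literature. The results are stated in Section 1.3 and discussed in Section 1.4. Section 1.5 describes the proof.

### 1.1 The magnetic Dirichlet Laplacian

Let $\Omega\subset\mathbb R^2$ be a bounded open set, let $B>0$, and set $A=\frac B2(-x_2,x_1)$. We denote by
$$\lambda_1(\Omega,B)\le\lambda_2(\Omega,B)\le\dots$$
the eigenvalues of $(-i\nabla-A)^2$ with Dirichlet boundary conditions. The flux is $\Phi=B|\Omega|/2\pi$, and $\Omega^*$ is a disc of area $|\Omega|$. We ask whether
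$$\lambda_k(\Omega,B)\ge\lambda_k(\Omega^*,B).\tag{1}$$

### 1.2 Review of the mathematical literature

**Isoperimetric inequalities.** Erdős [7] proved (1) for $k=1$ and every $B$. A quantitative version is due to Ghanta, Junge and Morin [10]. Without a magnetic field, the disc is not even a local minimizer of $\lambda_k$ for $k\notin\{1,3\}$, see [4].

**Strong field asymptotics.** For a fixed smooth simply connected domain, $\lambda_k-B$ is exponentially small as $B\to\infty$, with a rate given by the maximum of the torsion function [6, 12]. Sharp equivalents were obtained in [1], and the disc is studied in detail in [3]. These results are not uniform in the domain. Their error terms also prevent any comparison of the disc with domains very close to it.

**Higher eigenvalues.** Baur [2] computed minimizers for $k\le7$ and conjectured that (1) holds whenever $\Phi\ge k$. The best rigorous result we know in this direction is due to Lotoreichik and Morin [13]: simply connected domains which violate (1) have a Fraenkel asymmetry tending to zero as $B\to\infty$. To our knowledge, (1) has not been proved in a strong field for any $k\ge2$.

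### 1.3 Statement of the main results

We use the following hypothesis.

**[H]** The set $\mathbb R^2\setminus\Omega$ is connected, that is, every component of $\Omega$ is simply connected.

**Theorem 1.** *For every $k\ge2$ there exists $\Phi_k$ with the following property. Let $\Omega$ be a bounded open set and let $B>0$ be such that $\Phi\ge\Phi_k$. Assume that **[H]** holds or that $k=2$. Then (1) holds, and it is strict unless $\Omega$ is a disc up to a set of zero capacity.*

**Theorem 2.** *Let $k\ge3$. For every area and every $B$ such that $\Phi\ge k$, some annulus $\Omega$ of this area satisfies $\lambda_k(\Omega,B)<\lambda_k(\Omega^*,B)$.*

### 1.4 Discussion

The two theorems decide, for every $k$, whether the disc is optimal in strong fields. Among all domains, Baur's conjecture is false for each $k\ge3$ in its whole range. Among simply connected domains, its conclusion is true for large flux.

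Our constant $\Phi_k$ comes from a compactness argument and is not explicit. We do not prove that one can take $\Phi_k=k$ under **[H]**.

Frank, Loss and Weidl [8] showed that a tiling domain has at most $\Phi$ eigenvalues below the second Landau level $3B$. Theorem 2 implies that this Pólya-type bound does not extend to all domains.

**Corollary 3.** *For every $k\ge3$, there is an annulus with $\Phi<k$ and $\lambda_k<3B$.*

### 1.5 Strategy for the proof of Theorem 1 and outline of the paper

The proof has some resemblance to the work of Di Gesù, Lelièvre, Le Peutrec and Nectoux [5] on the exit of a diffusion from a metastable state. They read an exponentially small quantity on the differential of the eigenfunction, which is an eigenform of the supersymmetric partner operator and lives near the boundary. This form is paired with model 1-forms, and Stokes' formula turns the pairings into fluxes. Contributions of different sizes are then separated by a triangular elimination.

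A similar pairing appears here, with a twisted Cauchy–Riemann operator $\mathsf D$ in place of the Witten differential. Since the boundary is arbitrary, the model form cannot be built by a WKB expansion. We obtain it by transplanting the partner eigenform of the disc along the level curves of $|u|$. The use of these curves goes back to Erdős [7]; here we keep track of the winding number of $u$ along them. This yields a lower bound, exact for the disc, on the energy outside a region of bounded size.

Inside that region, we eliminate the $k-1$ lower modes and choose the centre so as to remove the translation mode. What remains has a positive second variation. This last computation is in the spirit of [9], and of the stability analysis at the Gaussian in [11].

Section 2 fixes the setting and Section 3 contains the flux estimate. Theorem 1 is proved in Section 4. Theorem 2 and Corollary 3 are proved in Section 5.

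## 2 General setting

### 2.1 Factorization

By scaling, we take $B=2$ and drop it from the notation. The flux is then $S=|\Omega|/\pi$. We write $z=x_1+ix_2$, $s=|z|^2$ and $\mathbb D_r=\{|z|<r\}$. Functions in $H^1_0(\Omega)$ are extended by zero. Set
$$\mathsf D=2\partial_{\bar z}+z=2e^{-s/2}\partial_{\bar z}\,e^{s/2},\qquad \mathcal E_\mu(u;O)=\int_O\big(|\mathsf Du|^2-4\mu|u|^2\big),$$
and $\mathcal E_\mu(u)=\mathcal E_\mu(u;\mathbb R^2)$. One has
$$\mathsf D^*\mathsf D=(-i\nabla-A)^2-2,\qquad \mathsf D\mathsf D^*=\mathsf D^*\mathsf D+4.$$

The kernel of $\mathsf D$ in $L^2(\mathbb R^2)$ consists of the functions $Fe^{-s/2}$ with $F$ entire. If $P$ is the orthogonal projector on this kernel, then
$$4\|u-Pu\|^2\le\|\mathsf Du\|^2,\qquad \|(\nabla-iA)u\|^2=\|\mathsf Du\|^2+2\|u\|^2.\tag{2}$$

The magnetic translations $\tau_xu(z)=e^{-i\,\mathrm{Im}(\bar xz)}u(z+x)$ are unitary and commute with $\mathsf D$. They replace $\Omega$ by $\Omega-x$, and $F(z)$ by $F(z+x)e^{-\bar xz-|x|^2/2}$.

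### 2.2 The radial problem

For $n\ge0$ and $u=z^ne^{-s/2}\theta(s)$,
$$\|\mathsf Du\|^2=4\pi\int s^{n+1}e^{-s}|\theta'|^2ds,\qquad\|u\|^2=\pi\int s^ne^{-s}|\theta|^2ds.\tag{3}$$
The regular solution of $\mathsf D^*\mathsf Du=4\mu u$ is given by the Kummer function $\theta_{n,\mu}=M(-\mu,n+1,\cdot)$. It satisfies $\theta_{n,\mu}(0)=1$ and
$$s^{n+1}e^{-s}\theta_{n,\mu}'(s)=-\mu\int_0^sy^ne^{-y}\theta_{n,\mu}(y)\,dy.\tag{4}$$
Let $\mu_n(S)>0$ be the value of $\mu$ for which the first zero of $\theta_{n,\mu}$ is $S$. Thus $2+4\mu_n(S)$ is the lowest eigenvalue of angular momentum $n$ in the disc of area $\pi S$.

Between $0$ and the first zero of $\theta_{n,\mu}$, the function $\eta_{n,\mu}=-s\theta_{n,\mu}'/\theta_{n,\mu}$ is positive and solves
$$\eta'=\mu+\frac{\eta\,(\eta+s-n)}{s}.\tag{5}$$
By (4), as $\mu\to0$ and in $C^\infty_{\rm loc}([0,\infty))$,
$$\mu^{-1}\eta_{n,\mu}\to\eta_n^*(s):=s^{-n}e^s\gamma_n(s),\qquad\gamma_n(s):=\int_0^sy^ne^{-y}dy.\tag{6}$$

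**Lemma 4.**

1. *One has $\mu_n(S)<\mu_{n+1}(S)$, $\mu_n'(S)<0$ and $\mu_n(n+1)=1$.*
2. *If $S\ge k$, then $\lambda_k(\mathbb D_{\sqrt S})=2+4\mu_{k-1}(S)$.*
3. *For fixed $n$ and large $S$, $\mu_n(S)\asymp S^{n+1}e^{-S}$ and $|\mu_n'(S)|\le C\mu_n(S)$.*

*Proof.* The power series give
$$\theta_{n,\mu}=\theta_{n+1,\mu}+\frac s{n+1}\theta_{n+1,\mu}'.$$
Hence $\theta_{n,\mu}$ is negative at the first zero of $\theta_{n+1,\mu}$, which proves the first inequality. With $\theta=\theta_{n,\mu_n(S)}$, Hadamard's formula reads
$$\mu_n'(S)=-\frac{S^{n+1}e^{-S}\theta'(S)^2}{\int_0^Ss^ne^{-s}\theta^2\,ds}<0.\tag{7}$$
Moreover $\theta_{n,1}=1-s/(n+1)$. This proves item 1.

The excited radial modes and the modes of negative angular momentum have $\mu>1$, by comparison with the whole plane. Item 2 follows.

For item 3, integrate $\theta'$ from $0$ to $S$ using (4). One has $0\le\theta\le1$ on $[0,S]$, and $\theta\ge\frac12$ on $[0,\frac14]$ when $\mu\le1$. This gives $1\asymp\mu_n(S)\,S^{-n-1}e^S$. Finally, (4), (7) and the Cauchy–Schwarz inequality give $|\mu_n'|\le n!\,\mu_n^2\,S^{-n-1}e^S$. ∎

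## 3 On the flux through the level curves

The following estimate is where the area of $\Omega$ enters the comparison with the disc.

**Proposition 5.** *Let $n\ge0$ be an integer and let $I\subset(n,\infty)$ be compact. There exists $\varepsilon_0>0$ with the following property. Let $|\Omega|=\pi S$, and assume that $\mu:=\mu_n(S)\le\varepsilon_0$. Let $\omega\Subset\Omega$ be a smooth Jordan domain with $\sigma_0:=|\omega|/\pi\in I$. Let $u\in C_c^\infty(\Omega)$ have constant modulus $t_0>0$ and winding number $n$ on $\partial\omega$, and assume that*
$$\sigma_1:=\pi^{-1}\big|\{|u|\ge t_0\}\setminus\overline\omega\big|\le\varepsilon_0.$$
*Then*
$$\mathcal E_\mu(u;\mathbb R^2\setminus\omega)\ge4\pi t_0^2\,\eta_{n,\mu}(\sigma_0).$$

*Proof.* Set $U=|u|$. Where $u\ne0$, define
$$J=A-\nabla\arg u,\qquad V=\nabla U-UJ^\perp,\qquad J^\perp=(-J_2,J_1).$$
Then $\mathsf Du=(u/U)(V_1+iV_2)$, so that $|\mathsf Du|=|V|$. We distinguish two ranges of levels:

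- for $0<t<t_0$, we set $E_t=\overline\omega\cup\{U\ge t\}$ and $j=n$;
- for $t\ge t_0$, we set $E_t=\{U\ge t\}\setminus\overline\omega$ and $j=0$.

Write $\sigma=\sigma(t)=|E_t|/\pi$, $\kappa=\sigma-j\ge0$ and $\eta=\eta_{j,\mu}(\sigma)$. The last quantity is well defined. Indeed, in the first range $\sigma$ stays away from $S$, since $u$ has compact support. In the second range $\sigma\le\varepsilon_0$.

**Step 1. The flux of $V$.** Let $t\ne t_0$ be a regular value with $E_t\neq\emptyset$. The outward normal of $E_t$ is $\mathbf n=-\nabla U/|\nabla U|$. Set
$$a=\oint_{\partial E_t}|\nabla U|,\qquad b=\oint_{\partial E_t}|\nabla U|^{-1}.$$
The function $u$ does not vanish in $E_t\setminus\omega$, so its total winding number along $\partial E_t$ is $j$. By Stokes' formula, $\oint J\cdot\mathbf n^\perp=2\pi\sigma-2\pi j$. Therefore
$$-\oint_{\partial E_t}V\cdot\mathbf n=a-2\pi t\kappa.\tag{8}$$
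The Cauchy–Schwarz and isoperimetric inequalities give $ab\ge4\pi^2\sigma$. The coarea formula gives $b\le-\pi\sigma'(t)$ for almost every $t$.

**Step 2. Pairing with the model form.** On $\partial E_t$, set
$$\psi=p\,\nabla U,\qquad p=\frac{2\eta}{\kappa+2\eta}.$$
For the radial eigenfunction of the disc, $\psi$ is exactly $V$. From $|V|^2\ge2V\cdot\psi-|\psi|^2$ and (8), we get
$$e(t):=\oint_{\partial E_t}\frac{|V|^2}{|\nabla U|}\ge(2p-p^2)\,a-4\pi pt\kappa.$$

Let $\Theta(\sigma)=\eta_{j,\mu}(\sigma)-\mu\sigma$. By (5), $\Theta'=\eta(\eta+\kappa)/\sigma\ge0$. Moreover $2p-p^2=4\eta(\eta+\kappa)/(\kappa+2\eta)^2$. The inequality $x+y\ge2\sqrt{xy}$ and $ab\ge4\pi^2\sigma$ then yield
$$e(t)+4t^2\Theta'b\ \ge\ \frac{16\pi t\,\eta(\eta+\kappa)}{\kappa+2\eta}-\frac{8\pi t\,\eta\kappa}{\kappa+2\eta}=8\pi t\eta.\tag{9}$$

**Step 3. Integration.** On each range of levels, $\Theta\circ\sigma$ is nonincreasing, so the singular part of its derivative is nonpositive. By Step 1 and (9), the function $G(t)=4\pi t^2\eta_{j,\mu}(\sigma(t))$ satisfies, in the sense of measures,
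$$dG\le\big(8\pi t\eta-4t^2\Theta'b\big)\,dt+4\pi\mu t^2\,d\sigma\le e(t)\,dt+4\pi\mu t^2\,d\sigma.$$
By the coarea formula, the integral of the right-hand side over a range of levels is at most the energy $\mathcal E_\mu$ of the corresponding part of $\mathbb R^2\setminus\overline\omega$. The function $G$ vanishes at $0^+$ and for large $t$. Integrating over $(0,t_0)$ and over $[t_0,\infty)$, we obtain
$$\mathcal E_\mu(u;\mathbb R^2\setminus\omega)\ge4\pi t_0^2\big(\eta_{n,\mu}(\sigma_0+\sigma_1)-\eta_{0,\mu}(\sigma_1)\big).$$

By (5) and (6), for small $\mu$ one has $\eta_{n,\mu}'\ge(1+c)\mu$ on $[\sigma_0,\sigma_0+1]$, and $\eta_{0,\mu}'(\sigma)\le(1+C\sigma)\mu$ on $[0,1]$. The constants depend only on $n$ and $I$. If $\varepsilon_0$ is small, the last parenthesis is thus at least $\eta_{n,\mu}(\sigma_0)$. ∎

## 4 Construction of the test function and proof of Theorem 1

In this section, $k\ge2$ is fixed and $m=k-1$. We consider a sequence of open sets $\Omega$ of area $\pi S$ with $S\to\infty$. We omit the index of the sequence and pass freely to subsequences.

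### 4.1 Concentration of functions of small energy

We use the following result of Nicola and Tilli [14], stated in our normalization. *If $F$ is entire with $Fe^{-s/2}\in L^2$, and $T$ is the decreasing rearrangement of $|F|^2e^{-s}$ for the measure $dx/\pi$, then $\sigma\mapsto e^\sigma T(\sigma)$ is nondecreasing.*

**Lemma 6.** *Let $u\in H^1_0(\Omega)$ satisfy $\|u\|^2=\pi$ and $\|\mathsf Du\|^2\le CS^ke^{-S}$. Then, along a subsequence and after magnetic translations, $u$ converges in $L^2(\mathbb R^2)$ to $p(z)e^{-s/2}$ for some polynomial $p$.*

*Proof.* Let $Fe^{-s/2}$ be $Pu$, rescaled to have squared norm $\pi$. By (2), it suffices to prove the convergence of this function. Set
$$h=\log|F|^2,\qquad f=h-s,\qquad L=\log S.$$
One has $f\le0$, by the reproducing kernel bound. Since $u=0$ outside $\Omega$, (2) also gives $\int_{\Omega^c}e^f\le CS^ke^{-S}$.

**Step 1. Superlevel sets.** By the result just quoted,
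$$T(S)\le\int_S^\infty T\le CS^ke^{-S},\qquad\text{so that}\qquad T(\sigma)\le CS^ke^{-\sigma}\quad\text{for }\sigma\le S.$$
Consequently,
$$|\{f>-y\}|\le\pi(y+CL)\quad(0\le y\le S/2),\qquad\int_{\{f\le-2L\}}e^f=o(1).\tag{10}$$
In particular $\max f>-2L$. We translate so that this maximum is attained at $0$.

Let $1\le r\le\sqrt{S/2}$. By (10), $\int(f+r^2)_+\le\frac\pi2r^4+Cr^2L$. On the other hand,
$$\int_{\mathbb D_r}(f+r^2)=\frac\pi2r^4+\int_{\mathbb D_r}h,$$
and $\int_{\mathbb D_r}h\ge-2\pi r^2L$ because $h$ is subharmonic. Hence
$$\int_{\mathbb D_r}h\le Cr^2L,\qquad\int_{|z|>r}(f+r^2)_+\le Cr^2L.\tag{11}$$

**Step 2. Zeros and growth.** Let $R=S^{1/4}$. Apply Jensen's formula and the first bound in (11) with $r=\sqrt{S/2}$. Each zero of $F$ in $\mathbb D_R$ adds at least $L/2-C$ to the difference between the mean of $h$ on $\mathbb D_r$ and $h(0)$. The number of these zeros $z_i$ is therefore bounded.

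If $|x|\ge r+\delta$, the submean inequality on the disc of centre $x$ and radius $\delta$, together with the second bound in (11), gives
$$f(x)\le-r^2+\tfrac12\delta^2+Cr^2L/\delta^2.$$
We use this twice.

- With $r=\delta=L$, it gives $f\le-2L$ outside $\mathbb D_{2L}$. By (10), the mass of $e^f$ outside $\mathbb D_{2L}$ tends to zero.
- With $\delta=R^{1/2}$ and $r=R-\delta$, it gives $h\le CR^{3/2}$ on $\partial\mathbb D_R$.

**Step 3. Factorization.** In $\mathbb D_R$, write $F$ as the product of $e^g$ and of the Blaschke product with zeros $z_i$. Then $\mathrm{Re}\,g\le CR^{3/2}$ and $\mathrm{Re}\,g(0)\ge-L$. By Carathéodory's inequality, the Taylor coefficients of $g$ satisfy $|g_l|\le CR^{3/2-l}$ for $l\ge1$. Thus, uniformly on $\mathbb D_{2L}$,
$$F(z)=F(0)\,e^{g_1z}\prod_i(1-z/z_i)\,\big(1+o(1)\big).$$

Since $f$ is maximal at $0$, one has $|F(z)|\le|F(0)|e^{s/2}$. The Schwarz lemma then gives $|z_i|\ge c>0$. Evaluating the last formula on $|z|=c/2$ shows that $g_1$ is bounded.

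By dominated convergence, $\mathbf 1_{\mathbb D_{2L}}Fe^{-s/2}/F(0)$ converges in $L^2$, along a subsequence, to a nonzero function $p(z)e^{\beta z}e^{-s/2}$. The mass outside $\mathbb D_{2L}$ tends to zero, so $Fe^{-s/2}$ converges along a further subsequence. The translation $\tau_{\bar\beta}$ removes the factor $e^{\beta z}$. ∎

### 4.2 Replacement in a fixed disc

Let $u\in H^1_0(\Omega)$ satisfy $\|\mathsf Du\|\to0$ and $u\to u_\infty=p(z)e^{-s/2}$ in $L^2$, where $p$ is a nonzero polynomial of degree $n$. By (2), the convergence also holds in $H^1_{\rm loc}$.

Fix $\rho$ large in terms of $p$, and set $t_\infty=\max_{|z|=\rho}|u_\infty|$. For such a $\rho$:

- in $\{|z|\ge\rho/2\}$, the function $|u_\infty|$ is positive and has a negative radial derivative;
- in this region it equals $t_\infty$ on a radial graph, which encloses an area larger than $\pi n$;
- one has $|u_\infty|\le t_\infty/2$ outside $\mathbb D_{2\rho}$.

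By the convergence in $H^1_{\rm loc}$, we can choose $\rho'\in[16\rho,17\rho]$, depending on the index, such that $\sup_{|z|=\rho'}|u-u_\infty|\to0$. Set
$$K=\mathbb D_{\rho'}\setminus\Omega,\qquad\nu=\mu_n\big(S+|K|/\pi\big).$$
Let $\tilde u\in H^1_0(\Omega\cup\mathbb D_{\rho'})$ be equal to $u$ outside $\mathbb D_{\rho'}$, and solve $\mathsf D^*\mathsf D\tilde u=4\nu\tilde u$ inside.

**Lemma 7.** *Let $t_0\to t_\infty$. For $S$ large, the following hold.*

1. *$\mathcal E_\nu(u)\ge\mathcal E_\nu(\tilde u)+c\|u-\tilde u\|_{H^1}^2$.*
2. *$\tilde u-u_\infty\to0$ in $L^2(\mathbb R^2)$, uniformly on $\overline{\mathbb D}_{\rho'}$, and in $C^\infty_{\rm loc}(\mathbb D_{16\rho})$.*
3. *The set $\{|\tilde u|=t_0,\ \rho/2<|z|<2\rho\}$ bounds a Jordan domain $\omega$, and*
$$\mathcal E_\nu(\tilde u;\mathbb R^2\setminus\omega)\ge4\pi t_0^2\,\eta_{n,\nu}(|\omega|/\pi).$$

*Proof.* Since $\nu\to0$, the form $\mathcal E_\nu$ is uniformly coercive on $H^1_0(\mathbb D_{17\rho})$. Thus $\tilde u$ is well defined. It is $\mathcal E_\nu$-orthogonal to $u-\tilde u$, which proves item 1.

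Coercivity also gives $\|\tilde u-u_\infty\|_{H^1(\mathbb D_{\rho'})}\to0$. By the equation, $\Delta(\tilde u-u_\infty)\to0$ in $L^2(\mathbb D_{\rho'})$. The maximum principle and elliptic regularity give item 2.

The first part of item 3 follows from item 2, and the winding number of $\tilde u$ on $\partial\omega$ is $n$. Approximate $\tilde u$ in $H^1$ by functions of $C_c^\infty(\Omega\cup\mathbb D_{\rho'})$ which coincide with it on $\mathbb D_{2\rho}$. By Chebyshev's inequality and item 2, the quantity $\sigma_1$ of Proposition 5 is at most $\varepsilon_0$ for these functions. We apply that proposition and pass to the limit. ∎

### 4.3 The limit of the first $k$ eigenfunctions

From now on we assume that
$$\lambda_k(\Omega)\le2+4\mu,\qquad\mu:=\mu_m(S).\tag{12}$$
Let $E$ be the span of the first $k$ eigenfunctions of $\Omega$. Then $\mathcal E_\mu\le0$ on $E$.

**Proposition 8.** *Along a subsequence and after translations, $E$ converges in $L^2(\mathbb R^2)$ to*
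$$E_\infty=\{p(z)e^{-s/2}:\deg p\le m\}.$$
*If the sets $\Omega$ satisfy **[H]**, then every fixed disc is eventually contained in $\Omega$.*

*Proof.* **Step 1. Compactness.** By Lemma 4, Lemma 6 applies to every normalized sequence of elements of $E$. Take an orthogonal basis $u^1,\dots,u^k$ of $E$ with squared norms $\pi$, and translate so that $u^1$ converges. Each $u^i$ converges after a further translation. These translations are bounded, since otherwise the normalized sum of $u^1$ and $u^i$ would contradict Lemma 6.

Hence $E$ converges to a space of dimension $k$. By Lemma 6, every element of this space has the form $p(z)e^{\beta z}e^{-s/2}$. Distinct exponentials are linearly independent over the polynomials, so $\beta$ is common to all nonzero elements. A translation makes it zero.

**Step 2. The degree.** Suppose that a sequence $u\in E$ converges to $p(z)e^{-s/2}$ with $n=\deg p>m$. Apply Lemma 7. Item 3 and (6) give $\|\mathsf D\tilde u\|^2\ge c\nu$. Items 1 and 2 give
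$$\|\mathsf Du\|^2\ge\|\mathsf D\tilde u\|^2-4\nu\big(\|\tilde u\|^2-\|u\|^2\big)\ge c\nu-o(\nu).$$
But $\|\mathsf Du\|^2\le C\mu$, and $\mu/\nu\to0$ by Lemma 4. This is a contradiction. The limit space has dimension $m+1$, so it is $E_\infty$.

**Step 3. Absence of holes.** Assume **[H]**, and suppose that some points $x\notin\Omega$ stay bounded. Every circle centred at $x$ meets $\Omega^c$. Let $u\in E$ converge to $e^{-s/2}$. For $\varphi\in C_c^\infty(\Omega)$, the Sobolev inequality on circles gives
$$\int_1^2\min_{|z-x|=r}e^{-s}\,dr\le\int_1^2\max_{|z-x|=r}|\varphi-e^{-s/2}|^2\,dr\le C\|\varphi-e^{-s/2}\|^2_{H^1(|z-x|<2)}.$$
Letting $\varphi\to u$ and then $S\to\infty$, we obtain a contradiction. ∎

### 4.4 The flux balance near the eigenfunction of the disc

Let $\hat w_j$ denote the $j$-th Fourier coefficient of a function $w$ on the circle $|z|=\rho$. Set $u_0=z^me^{-s/2}\theta_{m,\nu}(s)$ and $t_0=|u_0(\rho)|$.

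**Proposition 9.** *Fix $\rho$ large enough in terms of $m$. There exist $c,C,\varepsilon>0$ such that the following holds for $0<\nu<\varepsilon$. Let $w\in C(\overline{\mathbb D}_{16\rho})$ solve $\mathsf D^*\mathsf Dw=4\nu w$, with $|w|\le\varepsilon$ and $\hat w_m=0$. Let $\omega$ be the domain bounded by the component of $\{|u_0+w|=t_0\}$ close to $|z|=\rho$. Then*
$$\mathcal I(w):=\mathcal E_\nu(u_0+w;\omega)+4\pi t_0^2\,\eta_{m,\nu}(|\omega|/\pi)\ \ge\ \nu\Big(c\|w\|^2_{H^1(\mathbb D_\rho)}-C\sum_{j=0}^{m+1}|\hat w_j|^2\Big).$$

*Proof.* Set $s_0=\rho^2$. An integration by parts in (3) shows that $\mathcal I(0)=0$.

**Step 1. Size of $w$.** The function $e^{s/2}w$ is a series in
$$z^lM(-\nu,l+1,s)\quad(l\ge0)\qquad\text{and}\qquad\bar z^lM(l-\nu,l+1,s)\quad(l\ge1).$$
For small $\nu$ and $|z|\le16\rho$, these Kummer factors lie between two positive constants independent of $l$. In particular, $w$ has no component of angular momentum $m$. Interior regularity and Hölder's inequality for the coefficients give
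$$\|w\|_{C^4(\overline{\mathbb D}_{3\rho/2})}\le C\|w\|_{L^2(|z|=2\rho)}\le C\|w\|_{L^2(|z|=\rho)}^{3/4}\|w\|_{L^2(|z|=16\rho)}^{1/4}.$$
Consequently,
$$\|w\|^3_{C^4(\overline{\mathbb D}_{3\rho/2})}\le C\varepsilon\|w\|^2_{H^1(\mathbb D_\rho)}.\tag{13}$$

**Step 2. Taylor expansion.** Let $\Lambda>0$, to be fixed in Step 4. When $\Lambda\nu\le1$, we have $\mathcal I\ge\nu\mathcal K$, where
$$\mathcal K(w)=\int_\omega\Big(\frac{|\mathsf Du_0|^2}\nu+2\,\mathrm{Re}\,\frac{\overline{\mathsf Du_0}}\nu\,\mathsf Dw+\Lambda|\mathsf Dw|^2-4|u_0+w|^2\Big)+4\pi t_0^2\,\frac{\eta_{m,\nu}(|\omega|/\pi)}\nu.$$
The functions $\nu^{-1}\mathsf Du_0$ and $\nu^{-1}\eta_{m,\nu}$ converge smoothly as $\nu\to0$. The expansions below are therefore uniform in $\nu$.

The boundary of $\omega$ is a graph $s=s_0+\delta(\vartheta)$ over the polar angle. By the implicit function theorem, $\delta=\delta_1+\delta_2+O(\|w\|_{C^4}^3)$. Here $\delta_1$ is pointwise linear in the trace of $w$ on $|z|=\rho$, and it has mean zero. The term $\delta_2$ is a sum of products of $w$ or $\bar w$ with $w$, $\bar w$ or their radial derivatives. It follows that
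$$\mathcal K(w)=\Lambda\|\mathsf Dw\|^2_{L^2(\mathbb D_\rho)}+\mathcal B_\nu(w)+O\big(\|w\|^3_{C^4}\big),\tag{14}$$
with a quadratic form $\mathcal B_\nu$ independent of $\Lambda$. There is no constant term because $\mathcal I(0)=0$. There is no linear term because $\mathcal K$ is invariant under $w\mapsto e^{-im\alpha}w(e^{i\alpha}\cdot)$, and $w$ averages to zero under these rotations.

The form $\mathcal B_\nu$ is the sum of $-4\int_{\mathbb D_\rho}|w|^2$ and of integrals over $|z|=\rho$. In each of these integrals, at most one factor carries a derivative, and it is of first order. Their coefficients converge smoothly as $\nu\to0$.

Traces of $H^1$ functions lie in $H^{1/2}$. By Green's formula, the trace of $\nabla w$ is controlled in $H^{-1/2}$ by
$$N(w)=\|w\|_{H^1(\mathbb D_\rho)}+\|\mathsf D^*\mathsf Dw\|_{L^2(\mathbb D_\rho)}.$$
Hence $\mathcal B_\nu$ is bounded for the norm $N$, and it converges in this norm to a form $\mathcal B_0$.

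**Step 3. Positivity on the higher holomorphic modes.** Let
$$w=z^me^{-s/2}g,\qquad g=\sum_{l\ge2}g_lz^l.$$
Then $\mathsf Dw=0$, and $\mathcal B_0(w)/4\pi$ is the quadratic part of
$$q\,\eta_m^*(|\omega|/\pi)-\frac1\pi\int_\omega s^me^{-s}|1+g|^2,\qquad q=s_0^me^{-s_0}.\tag{15}$$

Set $\kappa=1-m/s_0$, $\xi=\mathrm{Re}\,g$ and $\beta_l=|g_l|^2s_0^l$, and let $\langle\cdot\rangle$ denote the mean on $|z|=\rho$. Up to third order terms, the equation of $\partial\omega$ is
$$-\kappa\delta-\frac m{2s_0^2}\delta^2+2\xi-\mathrm{Re}\,g^2+2\delta\,\partial_s\xi=0.$$
One has $\langle g^2\rangle=0$, $\langle\xi^2\rangle=\frac12\sum\beta_l$ and $\langle\xi\partial_s\xi\rangle=\frac1{4s_0}\sum l\beta_l$. Hence
$$\delta_1=\frac{2\xi}\kappa,\qquad\kappa\langle\delta_2\rangle=\sum_l\beta_l\Big(\frac l{s_0-m}-\frac m{(s_0-m)^2}\Big).$$

The quadratic part of the first term in (15) is
$$q\,(\eta_m^*)'(s_0)\langle\delta_2\rangle=\big(q+\kappa\gamma_m(s_0)\big)\langle\delta_2\rangle.$$
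That of the integral, with its factor $1/\pi$, is
$$q\langle\delta_2\rangle+\frac q\kappa\sum_l\beta_l+\sum_l\beta_l\,s_0^{-l}\gamma_{m+l}(s_0).$$
Therefore
$$\frac{\mathcal B_0(w)}{4\pi}=\sum_{l\ge2}\beta_l\Big[\frac{\gamma_m(s_0)}{s_0-m}\Big(l-\frac m{s_0-m}\Big)-\frac q\kappa-s_0^{-l}\gamma_{m+l}(s_0)\Big].$$

For $l\ge2$, the last term in the bracket is at most $(m+2)!/s_0^2$ in absolute value. If $s_0$ is large, the bracket is thus at least $m!\,l/(8s_0)$ for all $l\ge2$. We fix such an $s_0$. Then
$$\mathcal B_0(w)\ge c\|w\|^2_{H^1(\mathbb D_\rho)}.\tag{16}$$

**Step 4. Conclusion.** Return to a general $w$, and write $w=w^{\rm hi}+w^{\rm lo}+w^-$. The first two terms lie in the kernel of $\mathsf D$. On $|z|=\rho$, they carry the Fourier modes $j\ge m+2$ and $0\le j\le m+1$ of $w$ respectively.

The trace of $v=e^{s/2}w^-$ has only negative modes, so
$$4\int_{\mathbb D_\rho}|\partial_{\bar z}v|^2=\int_{\mathbb D_\rho}|\nabla v|^2-2\pi\sum_{j<0}j|\hat v_j|^2\ge\int_{\mathbb D_\rho}|\nabla v|^2.$$
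By Poincaré's inequality and $\mathsf D^*\mathsf Dw^-=4\nu w$,
$$N(w^-)\le C\big(\|\mathsf Dw\|_{L^2(\mathbb D_\rho)}+\nu\|w\|_{L^2(\mathbb D_\rho)}\big).$$
Moreover $N(w^{\rm lo})^2\le C\sum_{j=0}^{m+1}|\hat w_j|^2$. Applying (16) to $w^{\rm hi}$ and using Young's inequality, we get for small $\nu$
$$\mathcal B_\nu(w)\ge c\|w\|^2_{H^1(\mathbb D_\rho)}-C_1\|\mathsf Dw\|^2_{L^2(\mathbb D_\rho)}-C\sum_{j=0}^{m+1}|\hat w_j|^2.$$
Take $\Lambda=C_1$. If $\varepsilon$ is small, (13) absorbs the remainder in (14). ∎

### 4.5 Proof of Theorem 1

Suppose that the theorem fails for some $k$. By Lemma 4, there is then a sequence of sets $\Omega$, with $S\to\infty$, such that:

- (12) holds;
- **[H]** holds or $k=2$;
- $\Omega$ is not a disc up to a set of zero capacity.

By Proposition 8, we may assume that $E\to E_\infty$. Fix $\rho$ large enough for Proposition 9 and for Section 4.2 with $p=z^m$.

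**Step 1. Choice of the centre and of the test function.** For $|x|\le1$, the space $\tau_xE_\infty$ consists of the functions $p(z)e^{-\bar xz}e^{-s/2}$ with $\deg p\le m$. The Fourier coefficients of index $0,\dots,m$ on $|z|=\rho$ are coordinates on this space.

For $S$ large, there is therefore a unique $u^x\in\tau_xE$ such that
$$\widehat{u^x}_0=\dots=\widehat{u^x}_{m-1}=0,\qquad\widehat{u^x}_m=\rho^me^{-\rho^2/2}.$$
It depends continuously on $x$, and it converges to $z^me^{-\bar xz}e^{-s/2}$ in $L^2$ and in $H^1_{\rm loc}$, uniformly in $x$. Hence
$$\widehat{u^x}_{m+1}\to-\bar x\,\rho^{m+1}e^{-\rho^2/2}$$
uniformly on $|x|\le1$. By the Brouwer degree, this coefficient vanishes at some point $x$, and necessarily $x\to0$.

After translating $\Omega$ by this vector, we have a function $u\in E$ with
$$u\to z^me^{-s/2},\qquad\hat u_j=0\quad\text{for }0\le j\le m+1,\ j\ne m.\tag{17}$$

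**Step 2. The energy inequality.** Define $K$, $\nu$ and $\tilde u$ as in Section 4.2. Multiplying $u$ by a constant which tends to $1$, we may assume that $w=\tilde u-u_0$ satisfies $\hat w_m=0$. By (17) and the trace theorem,
$$\sum_{j=0}^{m+1}|\hat w_j|^2\le C\|u-\tilde u\|_{H^1}^2.$$
Lemma 7 gives $\mathcal E_\nu(\tilde u)\ge\mathcal I(w)$, and shows that Proposition 9 applies. By Lemma 4, $0\le\mu-\nu\le C\mu|K|$. Altogether,
$$0\ge\mathcal E_\mu(u)\ge c\nu\|w\|^2_{H^1(\mathbb D_\rho)}+(c-C\nu)\|u-\tilde u\|^2_{H^1}-C\mu|K|.\tag{18}$$

Under **[H]**, the set $K$ is empty, by Proposition 8.

If $k=2$, the limit $ze^{-s/2}$ has only a simple zero. By item 2 of Lemma 7, $|\tilde u|^2+|\nabla\tilde u|^2\ge c$ on $\mathbb D_{\rho'}$. Since $u$ and $\nabla u$ vanish almost everywhere on $K$, this gives $\|u-\tilde u\|^2_{H^1}\ge c|K|$.

In both cases, for $S$ large, (18) forces
$$|K|=0,\qquad\nu=\mu,\qquad u=u_0\ \text{ on }\mathbb D_\rho,\qquad\mathcal E_\mu(u)=0.$$

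**Step 3. Identification of the domain.** Since $u\in E$ and $\mathcal E_\mu(u)=0$, (12) implies that $u$ is an eigenfunction with eigenvalue $2+4\mu$. It is therefore real analytic in $\Omega$. Let $\Omega_0$ be the union of the components of $\Omega$ which meet $\mathbb D_\rho$. Then $u=u_0$ on $\Omega_0$, so that $u_0\mathbf 1_{\Omega_0}\in H^1_0(\Omega)$.

The function $u_0$ does not vanish in $\mathbb D_{\sqrt S}\setminus\{0\}$. Thus $\mathbf 1_{\Omega_0}$ is in $H^1_{\rm loc}$ on this connected set, and it equals $1$ almost everywhere there. Since $|\Omega|=\pi S$ and $\Omega$ is open, $\Omega\subset\mathbb D_{\sqrt S}$.

Finally, the restriction of $u_0$ to $\mathbb D_{\sqrt S}$ belongs to $H^1_0(\Omega)$, so it vanishes quasi-everywhere on $\mathbb D_{\sqrt S}\setminus\Omega$. This set therefore has zero capacity, contrary to our assumption. Theorem 1 is proved. ∎

## 5 Proofs of Theorem 2 and Corollary 3

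Let $m=k-1\ge2$ and $S\ge k$. The annulus $\Omega_\varepsilon=\{\varepsilon<s<S+\varepsilon\}$ has area $\pi S$.

For $0\le j\le m$, take the ground state of angular momentum $j$ in the disc $\{s<S+\varepsilon\}$, and multiply it by a radial cut-off which vanishes for $s\le\varepsilon$.

- For $j\ge1$, use $\chi(s/\varepsilon)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. By (3), the Rayleigh quotient changes by $O(\varepsilon^j)$.
- For $j=0$, a logarithmic cut-off changes it by $O(1/|\log\varepsilon|)$.

The quotients $\|\mathsf Du\|^2/4\|u\|^2$ of the resulting functions are $\mu_j(S)+o(1)$ for $j<m$. For $j=m$, the quotient equals
$$\mu_m(S+\varepsilon)+O(\varepsilon^m)=\mu_m(S)+\varepsilon\mu_m'(S)+O(\varepsilon^2).$$
By item 1 of Lemma 4, all $k$ quotients are smaller than $\mu_m(S)$ when $\varepsilon$ is small. The $k$ functions have distinct angular momenta, so they are orthogonal for both quadratic forms. The min–max principle and item 2 of Lemma 4 give
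$$\lambda_k(\Omega_\varepsilon)<2+4\mu_m(S)=\lambda_k(\mathbb D_{\sqrt S}).$$
This proves Theorem 2.

For $S=k$, one has $\mu_m(k)=1$, so that $\lambda_k(\Omega_\varepsilon)<6=3B$. This strict inequality persists when the outer radius of $\Omega_\varepsilon$ is slightly decreased, and the flux is then smaller than $k$. This proves Corollary 3. ∎
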